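# CONSISTENT ESTIMATION IN NONSTATIONARY NONLINEAR STOCHASTIC REGRESSION MODELS FROM FINITELY MANY TRAJECTORIES

Claude

*Autonomous unpublished manuscript*

Let $\{Y_k\}$ be a process with bounded conditional variances whose conditional means form an analytic regression model in $\theta_0\in\mathbb R^p$. The regressors may depend on the past in any way. We ask whether identifiability alone, with no growth, stability or mixing condition, allows $\theta_0$ to be estimated consistently. We prove that it does from $p+1$ independent trajectories, and that $p$ trajectories may not suffice for any estimator. In the linear model the exact number is $p$. With $2p+1$ trajectories, a median version of conditional least squares is consistent without any knowledge of their laws. Its error, measured by the observed information, is bounded independently of the design and of the sample size, so the logarithmic term of Lai and Wei disappears. No estimator has such a bound with $2p$ trajectories. The main tool is a uniform law of large numbers for martingales that allows $p$ exceptional trajectories at each parameter value.

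**1. Introduction.** Let $\{Y_k\}$ be a real process adapted to a filtration $\{\mathcal F_k\}$. It depends on an unknown point $\theta_0$ of a compact set $\Theta\subset\mathbb R^p$, $p\ge1$, through

$$M_Y:\quad Y_k=f_k(\theta_0)+\eta_k,\quad f_k(\theta)=W_kf(X_k,\theta),\quad E(\eta_k|\mathcal F_{k-1})=0,\quad E(\eta_k^2|\mathcal F_{k-1})\le\sigma^2 .$$

Here $(X_k,W_k)\in\mathcal X\times\mathbb R$ is observed and $\mathcal F_{k-1}$-measurable, $\mathcal X\subset\mathbb R^q$ is compact, and $f$ is real analytic on a neighborhood of $\mathcal X\times\Theta$. Nothing else is assumed about the regressors. In particular, $W_k$ may explode or vanish. Put

$$S_n(\theta)=\sum_{k\le n}(Y_k-f_k(\theta))^2,\qquad D_n(\theta,\theta')=\sum_{k\le n}(f_k(\theta)-f_k(\theta'))^2,\qquad D_n(\theta)=D_n(\theta,\theta_0).$$

The conditional least squares estimator (CLSE) minimizes $S_n$. We use two identifiability conditions:

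- ID: for each $\theta\ne\theta_0$, $D_\infty(\theta)=\infty$ a.s.;
- GI: $D_\infty(\theta,\theta')=\infty$ for all $\theta\neq\theta'$.

The second is a property of a sample path. In the linear model it says that the smallest eigenvalue $\lambda_{\min}$ of the design matrix tends to infinity.

For deterministic designs and regular errors, Wu [27] showed that identifiability is necessary for the existence of a consistent estimator. In the linear case it is also sufficient, by Lai, Robbins and Wei [14]. Feedback changes this. Lai and Wei [15] need in addition $\log\lambda_{\max}=o(\lambda_{\min})$, and show that least squares can fail without it. The same logarithm appears in finite-sample bounds [1] and in lower bounds for arbitrary estimators [12]. Sternby [25] avoids it, but only for linear Gaussian models and almost every $\theta_0$. The nonlinear theorems of Lai [13] and Skouras [23] also require growth conditions.

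Jacob [10] set out to remove all such conditions, and stated that identifiability essentially suffices for the CLSE in any Lipschitz model. That statement is not correct: under its hypotheses there may be no consistent estimator at all (Remark 6.1). We show that in $M_Y$ its goal can be reached with a fixed, finite number of trajectories.

Consider $m$ trajectories satisfying $M_Y$ with the same $f$, $\theta_0$ and $\sigma$, and with independent filtrations. Their laws may differ. A superscript $i$ refers to trajectory $i$. For $m=2p+1$, define the *median CLSE* by

$$\widehat\theta_n\in\arg\min_{\theta\in\Theta}\mathcal R_n(\theta),\qquad \mathcal R_n(\theta)=\max_{\vartheta\in\Theta}\ \operatorname*{median}_{i\le 2p+1}\,[S_n^i(\theta)-S_n^i(\vartheta)].\tag{1.1}$$

This is the minmax median-of-means rule of Lecué and Lerasle [17] (see also [19]), with trajectories as blocks. It has no tuning parameter. We prove three results.

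1. The quantity $\min_iD_n^i(\widehat\theta_n)/\sigma^2$ is bounded in probability, uniformly over $n$, $\theta_0$ and the laws of the trajectories. Under ID the median CLSE is consistent, and a stopped version is strongly consistent on GI.
2. If the laws are specified continuously, up to a compact nuisance parameter, ID yields a strongly consistent estimator from $p+1$ trajectories, and from $p$ in the linear model. For Gaussian models ID is also necessary.
3. None of the numbers $2p+1$, $p+1$ and $p$ in these statements can be lowered.

The gain does not come from averaging, since a fixed number of copies multiplies the information only by a constant. Feedback can mislead a trajectory along a random hypersurface of $\Theta$, but $p+1$ independent such hypersurfaces do not meet. Proposition 5.1 makes this precise.

The closest work is on learning from many trajectories. Tu, Frostig and Soltanolkotabi [26] treat linear least squares under a small-ball condition on the regressors. Shekhtman et al. [22] treat maximum likelihood in specified models with a large number of trajectories. Here the number is fixed and depends only on $p$. The count $2p+1$ also occurs in Sontag's theorem [24] on noise-free identification from generic experiments. Our key law is modeled on Matoušek's fractional Helly theorem [20]; Vapnik–Chervonenkis arguments were applied to medians of means in [5].

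Section 2 lists examples. Section 3 treats the median CLSE, and Section 4 estimation from $p+1$ trajectories. Section 5 states the uniform law, whose proof is in the Appendix together with the lemmas. Section 6 gives the lower bounds.

**2. Examples of models.**

2.1. *Linear models and models with nonlinear restrictions.* If $f_k(\theta)=x_k^T\varphi(\theta)$ with $\varphi$ analytic and $x_k$ any predictable vector, take $W_k=\|x_k\|$ and $X_k$ on the unit sphere. This covers ARX systems under arbitrary control. It also covers each row of a vector autoregression with unrestricted roots, where ordinary least squares can be inconsistent [21].

2.2. *Sequential designs.* Logistic, Michaelis–Menten and multi-exponential response curves on compact design and parameter sets are covered, whatever rule selects the next design point.

2.3. *Branching processes.* In the PCR model M1 of [10], each of $N_{k-1}$ molecules is duplicated with probability $\theta/(\theta+N_{k-1})$. Take $Y_k=N_k-N_{k-1}$, $X_k=1/N_{k-1}$ and $f(x,\theta)=\theta/(1+\theta x)$.

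2.4. *Multivariate models.* A vector response with conditionally independent error coordinates can be read one coordinate at a time.

2.5. *Limits of the class.* Threshold models and predictors with infinite memory, such as ARMA or GARCH, are not of the form $M_Y$. Some restriction beyond smoothness of each $f_k$ is unavoidable. Take $f_k(\theta)=a_k\theta^k$ with complex Gaussian errors, where $\theta$ is $0$ or on the unit circle, $a_k\downarrow0$, and $\sum_{k\le n}a_k^2$ diverges but is $o(\log n)$. Then ID holds, yet by [18], Theorem 1.3, no finite number of trajectories gives a consistent estimator.

**3. Consistency of the median CLSE.** In the next statement, each trajectory is observed up to a bounded stopping time of its own filtration, and we omit the time index.

PROPOSITION 3.1. *For every $\delta>0$ there is $K=K(f,\mathcal X,\Theta,\delta)$ such that, for any $2p+1$ independent trajectories satisfying $M_Y$, with probability at least $1-\delta$,*

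$$\min_i D^i(\widehat\theta)\le K\sigma^2\tag{3.1}$$

*and $\widehat\theta$ belongs to the deterministic set*

$$\Big\{\theta\in\Theta:\ \max_iP\big(D^i(\theta)\le K\sigma^2\big)\ge1/K\Big\}.\tag{3.2}$$

REMARK 3.1. In the linear model, (3.1) gives $\|\widehat\theta-\theta_0\|^2\le K\sigma^2/\min_i\lambda^i_{\min}$. This is the fixed-design rate, under arbitrary feedback and stopping. The constant comes from compactness and Ramsey's theorem, and we claim no practical value for it.

PROOF OF PROPOSITION 3.1. Rescale so that $\sigma=1$, and replace $W_k^i$ by $0$ after the stopping time. With $L^i(\theta)=\sum_k\eta^i_k(f^i_k(\theta)-f^i_k(\theta_0))$,

$$S^i(\theta)-S^i(\theta_0)=D^i(\theta)-2L^i(\theta).$$

Apply Proposition 5.1 to $f(x,\theta)-f(x,\theta_0)$, with $\delta/2$ in place of $\delta$. We regard $\theta_0$ as an extra coordinate of $x$, so the resulting constants $K_0,\kappa$ do not depend on it. With $\psi$ as in Section 5, put $K_1=\sup_{t\ge0}(2K_0\psi(t)-t/2)$, and choose $K>\max(16K_1,1/\kappa)$.

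On the event of part (i), for each $\theta$ at least $p+1$ indices satisfy $S^i(\theta)-S^i(\theta_0)\ge D^i(\theta)/2-K_1$. The median of these differences is therefore at least $\min_iD^i(\theta)/2-K_1$. Hence

$$\mathcal R(\theta_0)\le K_1,\qquad \mathcal R(\theta)\ge\min_iD^i(\theta)/2-K_1,$$

and (3.1) follows.

Next use part (ii), with $A=K$ and $T$ the complement of (3.2). On its event, $\mathcal R(\theta)\ge K/8-K_1>K_1$ for all $\theta\in T$. So $\widehat\theta\notin T$. $\square$

For strong consistency, let $K^{(j)}$ be the constant for $\delta=2^{-j}$. Let $\tau_{i,j}$ be the first $n\ge j$ such that $D_n^i(\theta,\theta')>jK^{(j)}$ whenever $\|\theta-\theta'\|\ge1/j$. Let $\widetilde\theta_n$ be the median CLSE computed at the times $(\tau_{i,j})_i$, for the largest $j$ with $\max_i\tau_{i,j}\le n$. If there is no such $j$, it is arbitrary.

PROPOSITION 3.2. *Consider $2p+1$ independent trajectories satisfying $M_Y$.*

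(i) *If each satisfies* ID*, then $\widehat\theta_n\to\theta_0$ in probability.*

(ii) *$\widetilde\theta_n\to\theta_0$ a.s. on the set where each satisfies* GI*.*

PROOF. The sets (3.2) at times $n$ are compact by Fatou's lemma, and they decrease with $n$. Under ID their intersection is $\{\theta_0\}$, so their diameters tend to $0$. This gives (i).

On GI, all the $\tau_{i,j}$ are finite by Dini's theorem. Let $j\ge\sigma^2$, apply (3.1) at the times $\tau_{i,j}\wedge n$, and let $n\to\infty$. The probability that stage $j$ is reached with an error of at least $1/j$ is at most $2^{-j}$. The Borel–Cantelli lemma gives (ii). $\square$

**4. Consistency from $p+1$ trajectories with a nuisance parameter.** Suppose that the law of each observed sequence $(X^i_k,W^i_k,Y^i_k)_k$ is determined by $\gamma=(\theta,\nu)$, which ranges over a compact metric space $\Gamma$. The nuisance parameter $\nu$ may affect both the errors and the regressors. Let CONT be the condition that, for each $i$ and $n$, the law of the first $n$ observations is continuous in $\gamma$ in total variation.

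PROPOSITION 4.1. *Assume* CONT*, and that $M_Y$ and* ID *hold for each trajectory and each $\gamma\in\Gamma$. Then there is an estimator of $\theta$, based on the first $n$ observations of $p+1$ independent trajectories, which is strongly consistent at every $\gamma$. Its mean square error tends to $0$ uniformly on $\Gamma$. If $f(x,\theta)=x^T\theta$, then $p$ trajectories suffice.*

PROOF. Fix an open set $\Theta^+\supset\Theta$ such that $f$ is analytic near $\mathcal X\times\Theta^+$. An *$e$-patch* is the image of $[-1,1]^e$ under a map $\phi$ into $\Theta^+$ that is analytic near this cube. A $0$-patch is a point. We prove the following by induction on $e$.

*Claim.* If a prior on $\Gamma$ confines $\theta$ to countably many patches of dimension at most $e$, then $\theta$ is a.s. a function of any $e+1$ complete trajectories.

Let $e=0$. By ID and Lemma A.5, almost surely $S_n(\vartheta)-S_n(\theta)\to+\infty$ for each of the countably many candidates $\vartheta\ne\theta$. Only one candidate can have this property.

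Let $e\ge1$. Discard the patches that miss $\Theta$, and replace by a point those that meet $\Theta$ only in that point. For each remaining $e$-patch, define from the first trajectory

$$g_k=f_k\circ\phi-f_k(\phi(0)),\qquad \Lambda_n=\sum_{k\le n}\|g_k\|^2,\qquad T_n(\vartheta)=\Lambda_n^{-1}\sum_{k\le n}(Y_k-f_k(\vartheta))g_k,$$

where $g_k$ and $T_n(\vartheta)$ are elements of $L^2([-1,1]^e)$. Let $\mathcal Z_\phi$ be the set of $\vartheta$ in the patch with $T_n(\vartheta)\to0$ if $\Lambda_n\to\infty$, and the empty set otherwise. Membership is jointly Borel in $\vartheta$ and the trajectory.

By Lemma A.1(ii), $|g_k|\le C\|g_k\|$ on a fixed complex neighborhood of the cube. If $\theta$ lies in the patch, ID thus forces $\Lambda_n\to\infty$. Lemma A.5 then gives $\theta\in\mathcal Z_\phi$ a.s.

Now fix any path with $\Lambda_n\to\infty$. The functions

$$G_n(y,y')=\Lambda_n^{-1}\sum_{k\le n}g_k(y)g_k(y')$$

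are holomorphic and uniformly bounded. A subsequence converges to an analytic $G$ with $G(0,\cdot)=0$ and $\int G(y,y)\,dy=1$. Choose $y'$ in the cube with $G(y',y')\neq0$. Then $h=G(\cdot,y')$ is not constant. Since

$$T_n(\phi(y_1))-T_n(\phi(y_2))=G_n(y_2,\cdot)-G_n(y_1,\cdot),$$

$h$ takes a single value $c$ on $\phi^{-1}(\mathcal Z_\phi)$. At each zero of $h-c$, some derivative of $h-c$, of order $0$ or more, vanishes with nonzero gradient. By the implicit function theorem, $\mathcal Z_\phi$ is covered by countably many $(e-1)$-patches.

Thus, almost surely, the posterior given the first trajectory confines $\theta$ to countably many patches of dimension at most $e-1$. The trajectories are independent given $\gamma$, so the induction hypothesis applies to this posterior and the other $e$ trajectories. The conditional variance of $\theta$ given all $e+1$ is therefore $0$, which proves the claim.

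The claim with $e=p$ covers every prior. In the linear model, use a single affine patch at each step. Then $h$ is linear, so each trajectory reduces one affine subspace to one of smaller dimension. After $p$ trajectories a single point remains.

Finally, let $r_n(\pi)$ be the quadratic Bayes risk at time $n$ under the prior $\pi$, over estimators with values in the convex hull of $\Theta$. By martingale convergence, $r_n(\pi)\downarrow0$ for each $\pi$. By CONT every risk function is continuous, so $r_n$ is upper semicontinuous on the compact set of priors. Dini's theorem gives $\sup_\pi r_n(\pi)\to0$.

The integrated risk is convex in the estimator, and linear and continuous in $\pi$. By the minimax theorem [8], the minimax risk equals $\sup_\pi r_n(\pi)$. Choose times $n_j\uparrow\infty$ and estimators with maximal risk at most $2^{-j}$, and keep the $j$th until time $n_{j+1}$. The squared errors at these times are a.s. summable. $\square$

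Call the model *Gaussian* if $\eta_k$ is $\mathcal N(0,\sigma^2)$ and independent of $\mathcal F_{k-1}$, and $(X_k,W_k)$ is generated from the past observations by a given, possibly randomized, rule that does not involve $\theta$.

PROPOSITION 4.2. *For independent copies of a Gaussian model $M_Y$, the following are equivalent:*

(a) *some estimator based on finitely many trajectories is consistent at every $\theta_0$;*

(b) ID *holds at every $\theta_0$;*

(c) *some estimator based on $p+1$ trajectories is strongly consistent at every $\theta_0$;*

(d) *the median CLSE based on $2p+1$ trajectories is consistent at every $\theta_0$.*

PROOF. CONT holds by Scheffé's lemma. So (b) implies (c) and (d), each of which implies (a).

The likelihood ratio of $\theta$ to $\theta_0$ for one trajectory is $\exp\{(L_n(\theta)-D_n(\theta)/2)/\sigma^2\}$. It has a positive limit a.s. on $\{D_\infty(\theta)<\infty\}$. If (b) fails, then for some $\theta\ne\theta_0$ this happens for all the copies at once with positive probability. The two laws are then not mutually singular, which rules out (a). $\square$

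**5. Uniform law of large numbers for independent martingales.** Let $d$ be analytic near $\mathcal X\times\Theta$. For $m$ independent sequences $(X^i_k,W^i_k,\eta^i_k)_k$ as in $M_Y$, with $\sigma=1$, put

$$L^i(\theta)=\sum_{k\le n}\eta_k^iW^i_kd(X_k^i,\theta),\qquad D^i(\theta)=\sum_{k\le n}[W^i_kd(X_k^i,\theta)]^2,\qquad \psi(t)=\sqrt{1+t}\,\log(e+t).$$

PROPOSITION 5.1. *For $m\ge p+1$ and $\delta>0$ there are $K_0,\kappa>0$, depending only on $d,\mathcal X,\Theta,m,\delta$, such that the following hold.*

(i) *With probability at least $1-\delta$,*

$$\#\{i:\ |L^i(\theta)|>K_0\psi(D^i(\theta))\}\le p\qquad\text{for all }\theta\in\Theta.$$

(ii) *Let $A\ge0$, and let $T\subset\Theta$ be a Borel set such that $P(D^i(\theta)<A)\le\kappa$ for all $\theta\in T$ and all $i$. With probability at least $1-\delta$,*

$$\#\{i:\ |L^i(\theta)|>K_0\psi(D^i(\theta))\ \text{ or }\ D^i(\theta)<A/4\}\le p\qquad\text{for all }\theta\in T.$$

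The exceptional indices may depend on $\theta$. The Appendix contains the proof.

**6. Examples showing that the numbers are optimal.** All the examples use one device. Like the example of Lai and Wei [15], it feeds back a weighted sum of past responses.

Let $Y_k\in\mathbb R^s$, $Z_0=0$ and $Z_k=\sum_{j\le k}Y_j/j$. Under $Q$, the $Y_k$ are i.i.d. $\mathcal N(0,I)$. For a unit vector $u$ and $t\in\mathbb R$, let $Q_{u,t}$ be the law under which

$$Y_k=u\,(t-u^TZ_{k-1})+\eta_k,\qquad \eta_k\ \text{i.i.d. }\mathcal N(0,I).$$

Let $\ell_n(u,t)$ be its likelihood ratio to $Q$ at time $n$. With $x_k=u^TZ_k-t$ and $y_k=u^TY_k$, we have $kx_k^2-(k-1)x_{k-1}^2=x_{k-1}^2+2x_{k-1}y_k+y_k^2/k$. Summing,

$$2\log\ell_n(u,t)=\sum_{k\le n}y_k^2/k-nx_n^2=\log n-n(u^TZ_n-t)^2+O(1)\qquad Q\text{-a.s.}\tag{6.1}$$

The $O(1)$ is uniform in $(n,u,t)$, because $\sum_k(Y_kY_k^T-I)/k$ converges a.s.

We also have, almost surely under $Q$ and under each $Q_{u,t}$,

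$$\sum_k(v^TZ_k-c)^2=\infty\qquad\text{for all }(v,c)\ne0.\tag{6.2}$$

Indeed, under $Q_{u,t}$ we have $x_k=k^{-1}\sum_{j\le k}u^T\eta_j$, and the components orthogonal to $u$ behave as under $Q$. In all cases $Z_k$ has a limit $Z_\infty$. The sequence $R_k=Z_k-Z_\infty$ is centered Gaussian, with $kE(R_kR_k^T)\to I$ and $\|E(R_jR_k^T)\|\le1/\max(j,k)$. Hence $\sum_{k\le n}R_kR_k^T$ has mean $(I+o(1))\log n$ and entries of variance $O(\log n)$. Its smallest eigenvalue tends to infinity in probability, and a.s. by monotonicity. A finite sum in (6.2) would force $c=v^TZ_\infty$, and then $v=0$ and $c=0$.

We use the following criterion. Two laws are not mutually singular if their likelihood ratios to $Q^{\otimes m}$ have positive limits on a common event of positive $Q^{\otimes m}$-probability.

6.1. *Nonlinear models.*

PROPOSITION 6.1. *There is a Gaussian model $M_Y$ on $\Theta=[-2,2]^p$, satisfying* GI *a.s. at every $\theta_0$, in which no estimator based on $p$ independent copies is consistent, even at Lebesgue almost every $\theta_0$.*

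PROOF. Let $s=p+2$, $\varphi(\theta)=(1,\theta_1,\dots,\theta_p,\theta_1^2)$ and $u(\theta)=\varphi(\theta)/\|\varphi(\theta)\|$. Take the laws $Q_{u(\theta),0}$. By Sections 2.1 and 2.4 they form a Gaussian model $M_Y$. The map $\theta\mapsto u(\theta)u(\theta)^T$ is injective, so (6.2) gives GI.

Consider the equations $\varphi(\theta)^Tz_i=0$, $i=1,\dots,p$. For a suitable $z=(z_i)$ they read $\theta_1^2=1$, $\theta_2=\dots=\theta_p=0$, and have the nondegenerate roots $\pm e_1$. So for all $z$ in some nonempty open set $O$, they have a root within $1/4$ of each of $e_1$ and $-e_1$.

The event $(Z^i_\infty)_i\in O$ has positive $Q^{\otimes p}$-probability. On it, for large $n$, the equations with $z=(Z_n^i)_i$ have two such roots. By (6.1), $\prod_i\ell_n^i(u(\theta),0)\ge c\,n^{p/2}$ within distance $n^{-1/2}$ of each root, where $c>0$ is random but does not depend on $n$.

Consider the two uniform mixtures over the balls of radius $1/2$ about $\pm e_1$. On this event both likelihood ratios stay bounded away from $0$, so the mixtures are not mutually singular. An estimator that is consistent almost everywhere would separate them. $\square$

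REMARK 6.1. Take $p=1$ and add a first observation with law $\mathcal N(\theta,1)$. The conclusion is unchanged. The conditions LIP, SI and VAR of [10] now hold a.s.: SI follows from GI by Dini's theorem, and the series in VAR is at most $2/(\theta-\theta_0)^2$. Hence Proposition 3.1 of [10] is false, and so is the strong law (Proposition 5.1 there) from which it is derived.

6.2. *Linear models.*

PROPOSITION 6.2. *For $p\ge2$ there is a linear model satisfying the hypotheses of Proposition 4.1, with i.i.d. normal errors and $\lambda_{\min}\to\infty$ a.s., in which no estimator based on $p-1$ independent copies is consistent.*

PROOF. Let $s=p$ and $Y_k=BZ_{k-1}+\eta_k$, where $B=0$ or $B=-uu^T$ with $\|u\|=1$. The response is the first coordinate of $Y_k$. The parameter $\theta$ is the first row of $B$, and $\nu$ consists of the other rows. By (6.2), $\lambda_{\min}\to\infty$.

Some unit vector is orthogonal to $Z_n^1,\dots,Z_n^{p-1}$. On the spherical cap of radius $n^{-1/2}$ about it, (6.1) gives $\prod_i\ell^i_n(u,0)\ge c\,n^{(p-1)/2}$. So the uniform mixture over $u$ is not singular to $Q^{\otimes(p-1)}$. But $\theta\neq0$ a.s. under the first law, and $\theta=0$ under the second. $\square$

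6.3. *The design-free bound.*

PROPOSITION 6.3. *There are $2p$ independent Gaussian trajectories satisfying $M_Y$, and $\delta>0$, such that for every $K$ and every sequence of estimators $\check\theta_n\in\Theta$,*

$$\liminf_n\ \sup_{\theta_0}P_{\theta_0}\Big(\min_iD_n^i(\check\theta_n)>K\Big)\ge\delta .$$

PROOF. Let $s=1$, $\Theta_\pm=\pm[1,2]^p$ and $\Theta=\Theta_+\cup\Theta_-$. For $j\le p$, trajectory $(\pm,j)$ has the regression function $(\theta_j-Z_{k-1})1_{\Theta_\pm}(\theta)$, which is of the form in Section 2.1. Its law is $Q_{1,\theta_j}$ if $\theta\in\Theta_\pm$, and $Q$ otherwise.

Consider the event that $Z^{(\pm,j)}_\infty\in\pm(1,2)$ for all $2p$ trajectories. On it, by (6.1), the uniform mixtures over $\Theta_+$ and $\Theta_-$ both have likelihood ratios bounded away from $0$. So for some $\delta>0$, every estimator at every time selects the wrong cube with probability at least $\delta$ under the uniform prior on $\Theta$.

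If $\theta$ and $\theta_0$ lie in different cubes, then $D_n^i(\theta)\ge\min_{|c|\le2}\sum_{k\le n}(Z^i_{k-1}-c)^2$ for every $i$. This tends to infinity a.s., by (6.2) and Dini's theorem. $\square$

REMARK 6.2. The median in (1.1) cannot be replaced by a sum. Let $\Theta=\{0\}\cup[1,2]$ and $\theta_0=0$. Give the first trajectory the law $Q$ at $0$ and $Q_{1,\theta}$ elsewhere. On $\{1<Z_\infty<2\}$, (6.1) gives $S^1_n(Z_n)-S^1_n(0)=-\log n+O(1)$. Any fixed number of further trajectories with $f_k(\theta)=\theta/\sqrt{k\log(k+1)}$ satisfy GI, but contribute only $O(\log\log n)$. The pooled CLSE is then inconsistent.

The estimator of Proposition 4.1 uses the laws of the trajectories. We do not know whether fewer than $2p+1$ trajectories suffice for a single estimator that is consistent under ID for all laws.

## APPENDIX

A *kernel* is a function $d$ analytic near $\mathcal X\times\Theta$, where $\mathcal X$ and $\Theta\subset\mathbb R^p$ are compact and now $p\ge0$. We may enlarge both sets to finite unions of closed boxes. A *design* is a finitely supported nonnegative measure $\xi$ on $\mathcal X$, and $D_\xi(\theta)=\int d(x,\theta)^2\,\xi(dx)$. Constants $C$ depend only on the kernel. We write $[t]=\{1,\dots,t\}$ and use three published facts.

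(F1) Call a set *definable* if it is globally subanalytic. This class contains the semialgebraic sets and the graphs of analytic functions restricted to compact boxes. It is closed under Boolean operations, products and projections. Its members are Borel, and definable selections exist [4, 6]. A *definable family* of subsets of $\mathbb R^p$ consists of the fibers of one definable subset of $\mathbb R^a\times\mathbb R^p$. Such a family has finite Vapnik–Chervonenkis (VC) dimension, and the points of $\mathbb R^p$ show at most $Ct^p$ membership patterns in any $t$ of its members [2, 3].

(F2) Given $k$, $t$ and $\epsilon>0$, if $J$ is large, every subset of $[J]^k$ with more than $\epsilon J^k$ elements contains a product of $k$ sets of size $t$ [7].

(F3) Given $k$, $l$, $t$ and a number of colors, the following holds for large $J$. If the $k$-tuples of $l$-subsets of $[J]$ are colored, there are $t$-sets $J_1,\dots,J_k\subset[J]$ such that all tuples $(A_i)$ with $A_i\subset J_i$ have the same color ([9], Section 5.1).

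For fixed $n$, all the objects below can be chosen as Borel functions of the atoms and masses of the designs, using definable selection in Lemma A.2. Events that quantify over $\theta$ are then measurable in the completed probability space.

PROOF OF PROPOSITION 5.1. Part (i) is the case $A=0$, $T=\Theta$ of part (ii). By a union bound over sets of $p+1$ indices, we may assume that $m=p+1$. Trajectory $i$ has the design $\xi_i=\sum_{k\le n}(W_k^i)^2\delta_{X_k^i}$, and $D^i=D_{\xi_i}$.

We shall draw independent copies of each trajectory and use their designs to select a bounded number of features. These features are independent of the original trajectory, so ordinary martingale bounds apply to them. It then remains to show that at every $\theta$ they describe at least one original trajectory without cancellation.

*Step 1: a covering property.* Let $\xi^*$ be as in Lemma A.2. Let $r,N,C$ and the lists of expansions $(V,w_l,u_l)$ be as in Lemma A.3, with $c_l(\xi)=\int\|u_l\|^2d\xi$. Put $R=r+2N+p$.

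For a design $\xi$ and a family $G$ of $R$ designs, let $\mathcal V(\xi|G)$ be the set of $\theta\in\Theta$ with the following two properties. First, $D_{\xi^*}(\theta)\ge A/2$. Second, for some expansion in the list of some $r$-tuple from $G$, we have $\theta\in V$, and for each $l$ there is $\xi'\in G$ such that

$$y_l:=w_l(\theta)^2c_l(\xi)\le2CD_{\xi^*}(\theta),\qquad w_l(\theta)^2c_l(\xi')\le1+y_l,\qquad c_l(\xi)\le(1+y_l)\,c_l(\xi').\tag{A.1}$$

Each such set is described by boundedly many definable conditions with boundedly many real parameters. So all of them belong to one definable family, which depends only on $d$.

Take $R+1$ designs and a point $\theta$ at which at most $p$ of them have $D_{\xi^*}(\theta)<A/2$. We claim that $\theta\in\mathcal V(\xi|G)$ for one of them, with $G$ the other $R$. Set aside the following:

- the at most $p$ designs just mentioned;
- the $r$-tuple given by Lemma A.3 for the whole family;
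- for each $l$, a design with the largest $c_l$ among those with $w_l(\theta)^2c_l\le1$, and one with the smallest $c_l$ among the rest, when they exist.

At least one design $\xi$ remains. It satisfies (A.1), with $\xi'$ the design set aside from its own group.

*Step 2: choice of constants.* Let $J$ be given by Lemma A.4 for this definable family, $R$ and $\epsilon=\delta/3$. Let $\xi_{i1}=\xi_i$, and let $\xi_{i2},\dots,\xi_{iJ}$ be copies of it, independent of each other and of all else.

Put $B_{ij}=\{\theta\in T:D_{\xi_{ij}^*}(\theta)<A/2\}$, so that $P(\theta\in B_{ij})\le\kappa$ for each $\theta$. Consider $t>p$ independent copies $B_1,\dots,B_t$ of $B_{i1}$. Given that the first $p+1$ share a point, this point lies in none of the others with conditional probability at least $1-t\kappa$. In that case $[p+1]$ is a membership pattern. By (F1) and exchangeability,

$$P(B_1\cap\dots\cap B_{p+1}\ne\varnothing)\le t\kappa+Ct^p\binom t{p+1}^{-1}.$$

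Choose $t$ large and then $\kappa$ small. A union bound shows that, with probability at least $1-\delta/3$, for every $i$ no point lies in more than $p$ of $B_{i1},\dots,B_{iJ}$.

*Step 3: covering $T$.* For an $(R+1)$-subset $I$ of $[J]$ and $j\in I$, put $\mathcal V_i(I,j)=\mathcal V(\xi_{ij}\,|\,(\xi_{ij'})_{j'\in I\setminus\{j\}})$. On the event of Step 2, these sets satisfy the hypothesis of Lemma A.4, by Step 1. The expected proportion of tuples $(j_i)$ for which (A.7) fails is therefore at most $2\delta/3$. By exchangeability, (A.7) holds for $(1,\dots,1)$ with probability at least $1-2\delta/3$.

On that event, each $\theta\in T$ belongs to $\mathcal V(\xi_i|G)$ for some $i$ and some family $G$ taken from $\xi_{i2},\dots,\xi_{iJ}$.

*Step 4: martingale bounds.* Condition on all the copies with $j\ge2$. They determine a bounded number of pairs $(u_l,\tau)$, where $u_l$ is a feature in one of their lists and $\tau=c_l(\xi')$ for one of the copies $\xi'$. Put $\mathcal M^i_l=\sum_{k\le n}\eta^i_kW^i_ku_l(X^i_k)$. By Lemma A.5 there is a constant $K'$ such that, with probability at least $1-\delta/3$,

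$$\|\mathcal M_l^i\|\le K'\sqrt{\tau+c_l(\xi_i)}\,\log\big(e+c_l(\xi_i)/\tau\big)$$

for all $i$ and all these pairs with $\tau>0$. If $\tau=0$ in (A.1), then $c_l(\xi_i)=0$ and $\mathcal M^i_l=0$.

Let $\theta\in\mathcal V(\xi_i|G)$. By the definition of an expansion and (A.1),

$$|L^i(\theta)|\le\sum_lw_l(\theta)\|\mathcal M_l^i\|\le K'\sum_l\sqrt{1+2y_l}\,\log(e+1+y_l).$$

Since $y_l\le4CD^i(\theta)$, this is at most $K_0\psi(D^i(\theta))$ for a suitable $K_0$. Also $D^i(\theta)\ge D_{\xi_i^*}(\theta)/2\ge A/4$. So with probability at least $1-\delta$, at each $\theta\in T$ at least one of the $p+1$ indices is not exceptional. $\square$

The first lemma adapts the preparation argument of Denef and van den Dries [4].

LEMMA A.1. *Let $d$ be a kernel with $p\ge1$.*

(i) *Each point of $\Theta$ has a neighborhood, equal to $[-1,1]^p$ in suitable polynomial coordinates $(z,t)\in\mathbb R^{p-1}\times\mathbb R$, on which, for all $x\in\mathcal X$,*

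$$d(x,\theta)=U(x,\theta)\,\langle a(\iota(x),z),\mathbf t\rangle,\qquad \mathbf t=(1,t,\dots,t^{s-1}).\tag{A.2}$$

*Here $\iota$ is a Borel map into a compact Euclidean set $\widetilde{\mathcal X}$, and $a$ is $\mathbb R^s$-valued and analytic near $\widetilde{\mathcal X}\times[-1,1]^{p-1}$. Moreover $C^{-1}\le|U|\le C$, and $U(x,\theta)=\langle U_1(x),U_2(\theta)\rangle$ for bounded Borel maps $U_1,U_2$ into $\ell^2$.*

(ii) *If $\Theta=[-1,1]^p$, then for all $x\in\mathcal X$, $|d(x,\cdot)|\le C\|d(x,\cdot)\|_{L^2(\Theta)}$ on a fixed complex neighborhood of $\Theta$.*

PROOF. Take the point of $\Theta$ to be $0$. Fix $x^*\in\mathcal X$ and write $d=\sum_\alpha d_\alpha(x)\theta^\alpha$. The ring of polynomials in $\theta$ over the analytic germs at $x^*$ is Noetherian. So the ideal generated by the terms $d_\alpha\theta^\alpha$ is generated by those with $|\alpha|\le n_0$, for some $n_0$.

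Comparing coefficients, every other term lies in the ideal generated by the $\theta_jd_\alpha\theta^\alpha$, $j\le p$, $|\alpha|\le n_0$. By Krull's intersection theorem the same holds for the sum of these other terms, in the ring of germs at $(x^*,0)$. Thus, near $(x^*,0)$,

$$d(x,\theta)=\sum_{|\alpha|\le n_0}d_\alpha(x)\theta^\alpha h_\alpha(x,\theta),\qquad h_\alpha(x,0)=1 .$$

Cover $\mathcal X$ by finitely many closed balls on which such an identity holds. On each ball write $(d_\alpha(x))_\alpha=c(x)b(x)$ with $\|b(x)\|=1$. Then

$$d(x,\theta)=c(x)H(b(x),x,\theta),\qquad H(b,x,\theta)=\sum_{|\alpha|\le n_0}b_\alpha\theta^\alpha h_\alpha(x,\theta).$$

Choose an integer $n_1$ larger than every $n_0$, and set $\theta_p=t$ and $\theta_j=z_j+t^{n_1^j}$ for $j<p$. At $z=0$ the monomials become distinct powers of $t$. So for every $(b,x)$ with $\|b\|=1$, $H$ does not vanish identically in $t$ at $z=0$.

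By the Weierstrass preparation theorem, near each $(b,x,0)$ the function $H$ is a nonvanishing analytic function times a polynomial in $t$ whose coefficients are analytic in $(b,x,z)$. Finitely many compact pieces of this kind cover the set of pairs $(b,x)$. Let $\iota(x)$ record the index of the first applicable piece together with $(c(x),b(x),x)$. Let $a$ be $c$ times the coefficient vector, padded with zeros. This gives (A.2).

Rescale $(z,t)$ so that these representations hold on the complex polydisc of radius $3$, with the nonvanishing factors bounded above and below. If $U_\beta(x)$ are their Taylor coefficients, take $U_1(x)=(2^{|\beta|}U_\beta(x))_\beta$ and $U_2(\theta)=(2^{-|\beta|}(z,t)^\beta)_\beta$. Cauchy's estimates complete (i).

For (ii), let $\mathcal U$ be a small complex ball about the chosen point. The ratio $\sup_{\mathcal U}|H(b,x,\cdot)|/\|H(b,x,\cdot)\|_{L^2(\mathcal U\cap\Theta)}$ is continuous on the compact set of pairs $(b,x)$, hence bounded. Finitely many such balls cover $\Theta$. $\square$

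The next lemma uses the sensitivity sampling of Langberg and Schulman [16].

LEMMA A.2. *For each kernel there is $N_0$ such that every design $\xi$ admits a design $\xi^*$, with at most $N_0$ atoms, satisfying $D_\xi/2\le D_{\xi^*}\le2D_\xi$ on $\Theta$.*

PROOF. On the support of $\xi$, let $\rho(x)=\sup_\theta d(x,\theta)^2/D_\xi(\theta)$, with $0/0=0$. We first show by induction on $p$ that $\bar\rho:=\int\rho\,d\xi\le C_1$, with $C_1$ independent of $\xi$. For $p=0$, $\bar\rho\le1$.

For $p\ge1$, it suffices to consider one neighborhood from Lemma A.1. Let $\zeta$ be the image of $\xi$ under $\iota$. Then $d(x,\theta)^2/D_\xi(\theta)\le C\lambda(\iota(x),z)$, where

$$\lambda(x,z)=\sup_{y\in\mathbb R^s}\frac{\langle a(x,z),y\rangle^2}{\int\langle a(\cdot,z),y\rangle^2d\zeta}.$$

Let $e$ be the dimension of the span of the vectors $a(x,z)$, $x\in\operatorname{supp}\zeta$. If $e=0$, then $\lambda=0$. Otherwise, choose $e$ coordinates such that projection onto them is injective on the span. Let $\Delta(x_1,\dots,x_e,z)$ be the corresponding minor of $(a(x_1,z),\dots,a(x_e,z))$. Then

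$$\lambda(x,z)=e\,\frac{\int\Delta(x,\cdot,z)^2\,d\zeta^{\otimes(e-1)}}{\int\Delta(\cdot,z)^2\,d\zeta^{\otimes e}}.$$

To see this, note that both sides are unchanged by a change of basis in the span. In a basis where $\int aa^Td\zeta=I$, the Cauchy–Binet formula shows that both equal $\|a(x,z)\|^2$.

Each minor is a kernel with $p-1$ parameters. Take the supremum over $z$ inside the upper integral, integrate in $x$, and sum over the finitely many minors. The induction hypothesis for the designs $\zeta^{\otimes e}$ then bounds $\int\sup_z\lambda\,d\zeta$, and hence $\bar\rho$.

If $\bar\rho=0$, take $\xi^*=0$. Otherwise, sample $N_0$ points from $\rho\,\xi/\bar\rho$. When $D_\xi(\theta)>0$, the function $d(\cdot,\theta)^2/(\rho D_\xi(\theta))$ takes values in $[0,1]$ and has mean $1/\bar\rho\ge1/C_1$. Its upper level sets are preimages, under $x\mapsto(x,\rho(x))$, of members of the definable family $\{(x,y):d(x,\theta)^2>cy\}$.

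By the VC uniform law of large numbers, for an $N_0$ depending only on $d$, some sample reproduces all these means within $1/(2C_1)$. Give each sampled point $x$ the mass $\bar\rho/(N_0\rho(x))$. $\square$

An *expansion* of $d$ consists of a set $V\subset\Theta$, *weights* $w_l:V\to[0,\infty)$ and Borel *features* $u_l:\mathcal X\to\ell^2$, finite in number, with the following property. For each $\theta\in V$ there are $v_l\in\ell^2$ such that

$$\|v_l\|\le w_l(\theta),\qquad d(x,\theta)=\sum_l\langle u_l(x),v_l\rangle\quad\text{for all }x\in\mathcal X.$$

Recall that $c_l(\xi)=\int\|u_l\|^2d\xi$.

LEMMA A.3. *For each kernel there are constants $r,N,C$ and a rule that attaches to every $r$-tuple of designs a list of at most $N$ expansions. Each has at most $N$ terms, and the graphs of all weights lie in one definable family. The rule has the following property. For every nonempty finite family $F$ of designs and every $\theta\in\Theta$, some $r$-tuple from $F$, with repetitions allowed, lists an expansion with $\theta\in V$ and*

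$$w_l(\theta)^2c_l(\xi)\le CD_\xi(\theta)\qquad\text{for all }l\text{ and all }\xi\in F.\tag{A.3}$$

PROOF. For $p=0$, take the single feature $d$ with weight $1$. For $p\ge1$, it suffices to treat one neighborhood from Lemma A.1 and then merge the finitely many lists.

Add to $\widetilde{\mathcal X}$ $s$ isolated points at which $a$ equals the standard basis vectors. Apply Lemma A.2 to the kernel $\langle a(x,z),y\rangle$, with parameter $(z,y)\in[-1,1]^{p-1+s}$. For each design $\xi$ this gives a design $\widetilde\xi$ on $\widetilde{\mathcal X}$, with boundedly many atoms, such that

$$\int\langle a(\cdot,z),y\rangle^2d\widetilde\xi\quad\text{and}\quad\int\langle a(\iota(\cdot),z),y\rangle^2d\xi\quad\text{agree within a factor }2.\tag{A.4}$$

By homogeneity this holds for all $y\in\mathbb R^s$.

*The lists.* Let $\Delta(x_1,\dots,x_s,z)=\det(a(x_1,z),\dots,a(x_s,z))$. This is a kernel with $p-1$ parameters. Let $r'$ be its tuple length, and put $r=s+sr'$.

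Given an $r$-tuple, choose $x_1,\dots,x_s$ among the added points and the atoms of $\widetilde\xi$ for its first $s$ designs. Let $\iota_l(x)$ be $(x_1,\dots,x_s)$ with $x_l$ replaced by $\iota(x)$. Where $\Delta(x_1,\dots,x_s,z)\ne0$, Cramer's rule and (A.2) give

$$d(x,\theta)=U(x,\theta)\sum_{l\le s}\beta_l(\theta)\,\Delta(\iota_l(x),z),\qquad \beta_l(\theta)=\frac{\langle a(x_l,z),\mathbf t\rangle}{\Delta(x_1,\dots,x_s,z)}.\tag{A.5}$$

Split the remaining designs into $s$ blocks of length $r'$. For each $l$, take the images of the $l$th block under $\iota_l$, and choose an expansion $(V'_l,w'_{lh},u'_{lh})$ of $\Delta$ from their list. Substitution in (A.5) gives an expansion of $d$ with features and weights

$$U_1(x)\otimes u'_{lh}(\iota_l(x)),\qquad (\sup\|U_2\|)\,|\beta_l(\theta)|\,w'_{lh}(z).$$

It is valid where the determinant is nonzero and $z\in\bigcap_lV'_l$. List all the expansions so obtained. Their number and lengths are bounded, and their weights lie in one definable family.

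*The choice for $F$ and $\theta$.* Fix $\epsilon>0$. Consider the standard basis vectors together with the vectors

$$\Big(\frac{\widetilde\xi\{x\}}{D_\xi(\theta)+\epsilon}\Big)^{1/2}a(x,z),\qquad \xi\in F,\ x\in\operatorname{supp}\widetilde\xi .$$

By (A.2) and (A.4), each of these vectors $b$ satisfies $|\langle b,\mathbf t\rangle|\le C$. Choose $b_1,\dots,b_s$ among them with maximal absolute determinant, which is positive. Let $x_1,\dots,x_s$ be the corresponding points.

By maximality, every vector $b$ of the collection has coordinates $\mu_l(b)\in[-1,1]$ in this basis. If $b=\alpha\,a(x,z)$, Cramer's rule gives

$$|\alpha\,\beta_l(\theta)\,\Delta(x_1,\dots,x_{l-1},x,x_{l+1},\dots,x_s,z)|=|\mu_l(b)\langle b_l,\mathbf t\rangle|\le C.$$

Square this and sum over the atoms of $\widetilde\xi$. The determinant is a linear form in $a(x,z)$, so (A.4) yields

$$\beta_l(\theta)^2\int\Delta(\iota_l(x),z)^2\,\xi(dx)\le C(D_\xi(\theta)+\epsilon)\qquad\text{for all }l\text{ and }\xi\in F.\tag{A.6}$$

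There are finitely many possible $(x_1,\dots,x_s)$. One of them occurs along a sequence $\epsilon\to0$, and so satisfies (A.6) with $\epsilon=0$. Its points come from at most $s$ designs of $F$.

For each $l$, apply the induction hypothesis at $z$ to the images under $\iota_l$ of the designs in $F$. This supplies the $l$th block and its expansion. Combined with (A.6), it gives (A.3). $\square$

The next lemma is a finite form of an indiscernibility argument from model theory; compare [11].

LEMMA A.4. *Fix a definable family of subsets of $\mathbb R^p$, an integer $R\ge1$ and $\epsilon>0$. There is $J>R$ with the following property. Let $T\subset\mathbb R^p$. For each $i\in[p+1]$ and each $(R+1)$-subset $I$ of $[J]$, let $\mathcal V_i(I,j)$, $j\in I$, be members of the family that cover $T$. Then all but at most $\epsilon J^{p+1}$ tuples $\mathbf j=(j_i)\in[J]^{p+1}$ satisfy*

$$T\subset\bigcup_{i}\ \bigcup_{I\ni j_i}\mathcal V_i(I,j_i).\tag{A.7}$$

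PROOF. Fix a large $t$, take $J$ much larger, and suppose that the conclusion fails. By (F2), (A.7) fails on a large product set. For each $\mathbf j$ in this product, choose an uncovered point $\theta_{\mathbf j}\in T$.

For $\theta\in T$, let $\Psi_i(\theta,I)\in[R+1]$ be the rank in $I$ of the first $j$ with $\theta\in\mathcal V_i(I,j)$. Color each tuple $(A_i)$ of $(R+2)$-subsets of the factors by

$$\big(\Psi_i(\theta_{\mathbf j},A_i\setminus\{j_i\})\big)_{i\le p+1},\qquad j_i=\max A_i .$$

By (F3) we may shrink each factor to $t$ elements so that the color is a constant $(a_i)$. Relabel each factor as $[t]$, preserving order. Call a set of $R+1$ consecutive labels a *window*.

Suppose that $R+2\le j_i\le t-R$ for all $i$. Every window $I$ lying entirely below $j_i$ has $\Psi_i(\theta_{\mathbf j},I)=a_i$. To see this, take $A_i=I\cup\{j_i\}$, and for $i'\neq i$ any $A_{i'}$ with maximum $j_{i'}$. On the other hand, the window in which $j_i$ has rank $a_i$ has $\Psi_i(\theta_{\mathbf j},I)\ne a_i$, because $\theta_{\mathbf j}\notin\mathcal V_i(I,j_i)$. Hence the first window with $\Psi_i\ne a_i$ contains $j_i$.

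So the membership pattern of $\theta_{\mathbf j}$ in the sets $\mathcal V_i(I,j)$, with $I$ a window, determines $\mathbf j$ up to $(R+1)^{p+1}$ possibilities. There are at most $(p+1)(R+1)t$ such sets. By (F1), $(t-2R-1)^{p+1}\le C't^p$ with $C'$ independent of $t$. This is false for large $t$. $\square$

LEMMA A.5. *Let $\eta_k$ be as in $M_Y$ with $\sigma=1$, and let $h_k$ be predictable with values in a separable Hilbert space. Put $\mathcal M_n=\sum_{k\le n}\eta_kh_k$ and $c_n=\sum_{k\le n}\|h_k\|^2$. There is an absolute constant $C$ such that, for all $\tau,K>0$,*

$$P\big(\exists n:\ \|\mathcal M_n\|>K\sqrt{\tau+c_n}\,\log(e+c_n/\tau)\big)\le C/K^2 .$$

*In particular, $\mathcal M_n/c_n\to0$ a.s. on $\{c_n\to\infty\}$.*

PROOF. For $j\ge0$, the martingale $\sum_{k\le n}\eta_kh_k1_{\{c_k\le2^j\tau\}}$ has second moment at most $2^j\tau$. By Doob's inequality, its norm ever exceeds $\lambda(j+1)\sqrt{2^j\tau}$ with probability at most $\lambda^{-2}(j+1)^{-2}$. Sum over $j$. For each $n$, use the least $j\ge0$ with $c_n\le2^j\tau$. It satisfies $2^j\tau\le\tau+2c_n$ and $j+1\le2+\log_2(1+c_n/\tau)$. $\square$

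## REFERENCES

[1] Abbasi-Yadkori, Y., Pál, D. and Szepesvári, C. (2011). Improved algorithms for linear stochastic bandits. *Adv. Neural Inf. Process. Syst.* **24**.

[2] Aschenbrenner, M., Dolich, A., Haskell, D., Macpherson, D. and Starchenko, S. (2016). Vapnik–Chervonenkis density in some theories without the independence property, I. *Trans. Amer. Math. Soc.* **368** 5889–5949.

[3] Basu, S. (2010). Combinatorial complexity in o-minimal geometry. *Proc. London Math. Soc.* **100** 405–428.

[4] Denef, J. and van den Dries, L. (1988). $p$-adic and real subanalytic sets. *Ann. of Math.* **128** 79–138.

[5] Depersin, J. (2024). Robust subgaussian estimation with VC-dimension. *Ann. Inst. H. Poincaré Probab. Statist.* **60**.

[6] van den Dries, L. (1998). *Tame Topology and O-minimal Structures*. Cambridge Univ. Press.

[7] Erdős, P. (1964). On extremal problems of graphs and generalized graphs. *Israel J. Math.* **2** 183–190.

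[8] Fan, K. (1953). Minimax theorems. *Proc. Natl. Acad. Sci. USA* **39** 42–47.

[9] Graham, R. L., Rothschild, B. L. and Spencer, J. H. (1990). *Ramsey Theory*, 2nd ed. Wiley.

[10] Jacob, C. (2010). Conditional least squares estimation in nonstationary nonlinear stochastic regression models. *Ann. Statist.* **38** 566–597.

[11] Kaplan, I., Onshuus, A. and Usvyatsov, A. (2013). Additivity of the dp-rank. *Trans. Amer. Math. Soc.* **365** 5783–5804.

[12] Khamaru, K., Deshpande, Y., Lattimore, T., Mackey, L. and Wainwright, M. J. Near-optimal inference in adaptive linear regression. arXiv:2107.02266.

[13] Lai, T. L. (1994). Asymptotic properties of nonlinear least squares estimates in stochastic regression models. *Ann. Statist.* **22** 1917–1930.

[14] Lai, T. L., Robbins, H. and Wei, C. Z. (1979). Strong consistency of least squares estimates in multiple regression II. *J. Multivariate Anal.* **9** 343–361.

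[15] Lai, T. L. and Wei, C. Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann. Statist.* **10** 154–166.

[16] Langberg, M. and Schulman, L. J. (2010). Universal $\varepsilon$-approximators for integrals. *Proc. 21st ACM–SIAM Symp. Discrete Algorithms* 598–607.

[17] Lecué, G. and Lerasle, M. (2020). Robust machine learning by median-of-means: Theory and practice. *Ann. Statist.* **48** 906–931.

[18] Lev, N., Peled, R. and Peres, Y. (2015). Separating signal from noise. *Proc. London Math. Soc.* **110** 883–931.

[19] Lugosi, G. and Mendelson, S. (2020). Risk minimization by median-of-means tournaments. *J. Eur. Math. Soc.* **22** 925–965.

[20] Matoušek, J. (2004). Bounded VC-dimension implies a fractional Helly theorem. *Discrete Comput. Geom.* **31** 251–255.

[21] Phillips, P. C. B. and Magdalinos, T. (2013). Inconsistent VAR regression with common explosive roots. *Econometric Theory* **29** 808–837.

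[22] Shekhtman, E., Zhou, Y., Ziemann, I., Matni, N. and Tu, S. (2025). Nearly instance-optimal parameter recovery from many trajectories via Hellinger localization. arXiv:2510.06434.

[23] Skouras, K. (2000). Strong consistency in nonlinear stochastic regression models. *Ann. Statist.* **28** 871–879.

[24] Sontag, E. D. (2002). For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. *J. Nonlinear Sci.* **12** 553–583.

[25] Sternby, J. (1977). On consistency for the method of least squares using martingale theory. *IEEE Trans. Automat. Control* **22** 346–352.

[26] Tu, S., Frostig, R. and Soltanolkotabi, M. (2024). Learning from many trajectories. *J. Mach. Learn. Res.* **25**.

[27] Wu, C.-F. (1981). Asymptotic theory of nonlinear least squares estimation. *Ann. Statist.* **9** 501–513.
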